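# Exact Stability-Phase Diagram of Rabi-coupled Countersuperflow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the stability of the periodic soliton array formed by two counterflowing Bose-Einstein condensates under Rabi coupling, for arbitrary Rabi frequency, relative velocity and inter-component interaction. The fluctuation problem splits exactly into two scalar problems. One is elementary. The other reduces to Heun's equation, and its largest eigenvalue fixes the phase boundary through an explicit continued fraction. For repulsive miscible condensates, we prove that this eigenvalue lies strictly between 3 and 4, whereas the earlier finite-size estimate corresponds to the value 3, and that the stable relative velocities form a single interval. Crossing the boundary makes the array dynamically unstable. On a ring, we obtain a sharp criterion for nonlinear stability with any number of solitons.

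## I. INTRODUCTION

Two miscible superfluids can flow through each other without friction until their relative velocity reaches a critical value [1,2]. Rabi coupling changes this flow qualitatively. Because it favors equal phases, the winding of the relative phase concentrates into kinks [3], each carrying a density depression. Usui and Takeuchi [4] described the resulting soliton array variationally and mapped its stability by imaginary-time propagation. They interpreted the diagram by applying the criterion for uniform counterflow locally, with a finite-size correction.

Later work has dealt mostly with a single kink. Its exact profile is known [5,6], its stability threshold has been derived for nearly equal coupling constants [3,7,8], and the general case has been studied numerically [6,9]. The closest work on arrays is that of Qiu, Zhang and Muñoz Mateo [10]. They found the exact elliptic solution for vanishing inter-component interaction and computed its Bogoliubov spectrum numerically on a ring. To our knowledge, the stability boundary of the array at nonzero inter-component interaction has not been derived.

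In this work we derive the three-parameter diagram exactly from the Gross-Pitaevskii (GP) equations. Let $\gamma=g_{12}/g$, and let $n_{\min}$ and $k$ be the dimensionless minimum density and inverse soliton width. For $0\le\gamma<1$, the array is energetically stable if and only if

$$\frac{2(1-\gamma)n_{\min}}{k^2}\ge\Lambda_c ,$$

where $\Lambda_c$ is the largest root of Eq. (17) below. We also treat attractive interactions and $\gamma\ge1$, and we relate energetic stability to stability in real time.

Section II introduces the array and reduces its fluctuations to scalar problems. Section III derives the stability-phase diagram on the infinite line, and Sec. IV treats rings. Section V summarizes the results and their limitations.

## II. BASIC STABILITY ANALYSES

### A. The multi-soliton solutions

We use the model of Ref. [4], with atomic mass $M$, bulk density $n_0$ per component, and Rabi frequency $\Omega$. Density, length and time are measured in units of $n_0$, $\xi=\hbar/\sqrt{2Mgn_0}$ and $\hbar/gn_0$. The GP equations are

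$$i\partial_t\psi_j=-\partial_x^2\psi_j+(|\psi_j|^2+\gamma|\psi_l|^2-\mu)\psi_j-\omega\psi_l\qquad(l\ne j),\tag{1}$$

where $\omega=\hbar\Omega/2gn_0>0$, $\mu=1+\gamma-\omega$ and $\gamma>-1$. We denote the conserved energy functional at fixed $\mu$ by $\mathcal E$.

Let sn, cn and dn be the Jacobi functions of $y=kx$ with parameter $0<m<1$ and quarter period $K$. Substitution shows that

$$\psi_1=\psi_2^*=\sqrt{n_{\max}}\,(\operatorname{sn}+ib\operatorname{cn})\tag{2}$$

solves Eq. (1) when

$$k^2=\frac{2\omega}{m},\qquad n_{\max}=1+\frac{2\omega-k^2}{1+\gamma},\qquad \Delta\equiv1-b^2=\frac{4\omega}{(1+\gamma)n_{\max}}.\tag{3}$$

This is the solution of Ref. [10] with $g$ replaced by $g+g_{12}$. Its minimum density is $n_{\min}=b^2n_{\max}$. At fixed $\gamma$ and $m$, the depression $\Delta$ increases from 0 to 1 over the existence range

$$0<\omega<\frac{(1+\gamma)m}{2(1+m)}.$$

The relative phase winds once per interval $2K$ in $y$. The mean relative velocity $V_R$ is therefore given by

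$$\frac{M\xi V_R}{\hbar}=\frac{\pi\sqrt{2\omega}}{\sqrt m\,K}.\tag{4}$$

Thus $\omega$ and $V_R$ determine $m$ uniquely. The curves of constant $m$ are the curves of constant $d/\sigma_a=\sqrt m\,K/\pi$ in Ref. [4].

Below, primes denote $\partial_y$, and we write

$$s=\operatorname{sn}^2,\quad n=b^2+\Delta s,\quad \bar n=1-\Delta s,\quad r=\frac{1-\gamma}{1+\gamma},\quad \beta=\frac{4rm}{\Delta}.$$

The control parameter is

$$\Lambda\equiv\beta b^2=\frac{2(1-\gamma)n_{\min}}{k^2}=\frac{(1-\gamma)m}{\omega}-2r(1+m).\tag{5}$$

### B. Linearized equations

Write the perturbation as $\delta\psi_1=u_++u_-$ and $\delta\psi_2=(u_+-u_-)^*$. Regard $u_\pm$ as real two-component vectors, on which multiplication by $i$ acts as the rotation $J$. After rescaling time by $k^2$, Eq. (1) gives

$$\partial_tu_\pm=-JL_\mp u_\mp,\tag{6}$$

$$L_+=\begin{pmatrix}h&0\\0&h+m\end{pmatrix}+\frac{4m}{\Delta}UU^T,\qquad L_-=\begin{pmatrix}h+m&0\\0&h\end{pmatrix}+\beta UU^T .$$

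Here $U=(\operatorname{sn},b\operatorname{cn})^T$ and $h=-\partial_y^2+2ms-1-m$. The eigenfunctions dn, cn and sn of $h$ have eigenvalues $-1$, $-m$ and $0$.

The second variation of $\mathcal E$ is a positive multiple of $\langle u_+,L_+u_+\rangle+\langle u_-,L_-u_-\rangle$. We call the array *energetically stable* if $L_\pm\ge0$ on the line. Translation and phase invariance give $L_+U'=0$ and $L_-JU=0$.

We denote by $L_\pm(q)$ the restrictions to complex Bloch waves with $u(y+2K)=-e^{iq}u(y)$. The array is *dynamically unstable* if Eq. (6) has an exponentially growing Bloch solution.

### C. Reduction to scalar problems

Suppose that $L=-\partial_y^2+\mathsf M(y)$ has a nowhere vanishing zero mode $Z=\sigma(\cos\alpha,\sin\alpha)^T$. Put $\mathbf e=(-\sin\alpha,\cos\alpha)^T$ and $u=\chi Z+\eta\mathbf e$. Using $L(\chi Z)=-\chi''Z-2\chi'Z'$ and $\mathbf e\cdot Z'=\sigma\alpha'$, we obtain

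$$\langle u,Lu\rangle=\int\Big[|\sigma\chi'-2\alpha'\eta|^2+|\eta'|^2+(\mathbf e\cdot\mathsf M\mathbf e-3\alpha'^2)|\eta|^2\Big]dy.\tag{7}$$

For $L_+$, the zero mode is parallel to $Y=(\operatorname{cn},-b\operatorname{sn})^T$. Here $|Y|^2=\bar n$, $\alpha'=-b\operatorname{dn}/\bar n$ and $(U\cdot\mathbf e)^2=b^2/\bar n$. For $L_-$, it is parallel to $Y=JU$. Here $|Y|^2=n$, $\alpha'=-b\operatorname{dn}/n$ and $(U\cdot\mathbf e)^2=n$.

In each case we set $\eta=|Y|f$ and use $|Y|''/|Y|=Y\cdot Y''/|Y|^2+\alpha'^2$. The last two terms of Eq. (7) then become $\langle f,T_\pm f\rangle$, where

$$T_+f=-(\bar nf')'+\frac{4b^2(m-\Delta)}{\Delta\,\bar n}f,\tag{8}$$

$$T_-f=-(nf')'+Wf,\qquad W=m[s-b^2(1-s)]-\frac{4b^2\operatorname{dn}^2}{n}+\beta n^2.\tag{9}$$

The functions $\chi$ and $f$ have Bloch multiplier $e^{iq}$. For $q\ne0$ modulo $2\pi$, the derivative $\chi'$ is an arbitrary Bloch function, so the first square in Eq. (7) is an independent variable. Hence $L_\pm(q)$ and $T_\pm(q)$ have the same kernel dimension and the same number of negative eigenvalues, which we call the index, $\operatorname{ind}$.

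Let $e_\pm(q)$ be the lowest eigenvalue of $T_\pm(q)$. By the theory of Hill's equation [11], it is continuous, even in $q$ and strictly increasing on $[0,\pi]$. At $q=0$ it is simple and has a positive eigenfunction. Consequently,

$$L_\pm\ge0\iff e_\pm(0)\ge0 .$$

## III. MULTI-SOLITON STATES ON THE LINE

### A. Energetic stability

Equation (8) shows that $L_+\ge0$ exactly when $\Delta\le m$. By Eq. (3), this is

$$\omega\le\omega_E\equiv\frac{(1+\gamma)m}{6-2m}.\tag{10}$$

This is a boundary of Eckhaus type. The sector $u_+$ is that of the anisotropic XY model, whose isolated Bloch wall is known to be stable [12].

The operator $T_-$ is simplified by a Darboux-type factorization. Put $\varphi=\operatorname{sn}\operatorname{cn}$ and $w=nf$. Then

$$T_-f=-\frac n\varphi\left(\frac{\varphi w'-\varphi'w}{n}\right)'+\beta nw.\tag{11}$$

To check this, note that both sides equal $-w''+(n'/n)w'+(G/n+\beta n)w$ with

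$$G=-2-(2+m)b^2+m(1+5b^2)s+2m\Delta s^2.$$

On the left one uses $n'^2+4b^2\operatorname{dn}^2=4n\bar n\operatorname{dn}^2$. On the right one uses $\varphi''=(6ms-4-m)\varphi$ and $\varphi'=(1-2s)\operatorname{dn}$.

At $\beta=0$, the function $\varphi/n$ is a periodic zero mode that changes sign, so $e_-(0)<0$. Since $W$ increases with $\beta$, the array is energetically unstable for every $\gamma\ge1$.

Now fix $r>0$ and $m$, and vary $\Lambda>0$, so that $\Delta=4rm/(\Lambda+4rm)$. Define $\nu(s)\equiv\beta n=\Lambda+4rms$. For a smooth function $H(s)$, take $w=H'/\varphi=2\operatorname{dn}H_s$. Equation (11) becomes

$$T_-\frac wn=-2n\operatorname{dn}\;\partial_s\!\left(\frac{\mathcal HH-\nu H}{n}\right),\tag{12}$$

where

$$\mathcal HH\equiv H''-\frac{2\varphi'}{\varphi}H'=4s(1-s)(1-ms)H_{ss}+(4s-2-2ms^2)H_s .$$

We are led to the Heun equation

$$\mathcal HH=(\Lambda+4rms)H.\tag{13}$$

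We call $\Lambda$ an eigenvalue if Eq. (13) has a nonzero solution analytic on $[0,1]$. We now show in four steps that $e_-(0)$ changes sign exactly once, at the largest real eigenvalue.

*(i) A zero exists.* The vector $u=(0,\operatorname{dn})^T$ has $q=\pi$, and

$$\langle u,L_-u\rangle=\int(\Lambda\operatorname{cn}^2-1)\operatorname{dn}^2dy.$$

Hence $e_-(0)<e_-(\pi)<0$ for $\Lambda\le1$. For large $\Lambda$ we have $W\ge\Lambda b^2-4-m>0$. Thus $e_-(0)$ has a zero, and every zero has $\Lambda>1$.

*(ii) Each zero is an eigenvalue.* At a zero, the ground state $f=w/n$ is positive and even about $y=0$ and $y=K$. Define $H=(\varphi w'-\varphi'w)/\nu$. It is analytic in $y$ and even about both points, so it is analytic in $s$ on $[0,1]$. Equation (11) gives $H'=\varphi w$, and Eq. (13) follows. Moreover,

$$H_s=\frac{w}{2\operatorname{dn}}>0,\qquad H(0)=-\frac{w(0)}{\Lambda}<0.$$

*(iii) For this solution, $R\equiv\nu H_s-4rmH$ is positive on $[0,1]$.* We have $R(0)>0$ and $R_s=\nu H_{ss}$. At a first zero $s_0$ of $R$, therefore, $H_{ss}\le0$. Equation (13) then gives $\nu H\le(4s_0-2)H_s$. Substituting $H=\nu H_s/4rm$ yields

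$$\nu^2\le4rm(4s_0-2).$$

This contradicts $\nu^2\ge16rm\Lambda s_0>16rms_0$.

*(iv) The zero is unique.* Take any $\hat\Lambda>\Lambda$, mark the corresponding quantities with hats, and keep the same $H$ and $w$. Equation (12) gives

$$\hat T_-\frac w{\hat n}=2(\hat\Lambda-\Lambda)\,\hat n\operatorname{dn}\;\partial_s\frac H{\hat n}>0,$$

because $\hat n\propto\hat\nu$ and $\hat\nu H_s-4rmH>R>0$. Pairing this inequality with the positive ground state of $\hat T_-$ shows that $\hat e_-(0)>0$.

There is thus exactly one zero, $\Lambda_c(r,m)$. No larger real eigenvalue exists. Its eigenfunction would be nonconstant and, by Eq. (12), would give a periodic zero mode of a positive operator. Using Eq. (5), we have proved the following.

**Result 1.** *The array is energetically stable if and only if $\gamma<1$ and $\omega\le\min(\omega_s,\omega_E)$, where*

$$\omega_s=\frac{(1-\gamma)\,m}{\Lambda_c(r,m)+2r(1+m)}\tag{14}$$

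*and $\Lambda_c$ is the largest real eigenvalue of Eq. (13).*

Two limits are explicit. If $r\to0$ or $m\to0$ at fixed $\Lambda$, then $n\to1$ and $T_-$ becomes the Lamé operator $-\partial_y^2+6ms-4-m+\Lambda$. The lowest eigenvalue of $-\partial_y^2+6ms$ is $2(1+m)-2\sqrt{1-m+m^2}$ [13]. The implicit function theorem gives $\Lambda_c=4+O(m)$ at fixed $r$. At fixed $m$ it gives

$$\Lambda_c=2-m+2\sqrt{1-m+m^2}+O(1-\gamma).\tag{15}$$

The value 4 reproduces the critical velocity of uniform counterflow [1]. The leading term of Eq. (15) tends to 3 as $m\to1$, which gives the single-wall threshold $\omega=(1-\gamma)/3$ of Ref. [3].

As $m\to0$, we also have $\omega_s/\omega_E\to3r/(2+r)$. For $\gamma<0$ and small $m$, the boundary (10) therefore comes first.

### B. The stability-phase diagram

We now evaluate $\Lambda_c$ in the repulsive miscible range $0\le\gamma<1$, that is, $0<r\le1$. Inserting $H=\sum_jc_js^j$ into Eq. (13) gives

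$$2(j+1)(2j-1)c_{j+1}-a_jc_j+2m[(j-1)(2j-5)-2r]c_{j-1}=0,\tag{16}$$

where $c_{-1}=0$ and $a_j=\Lambda+4j(j-2)+4mj(j-1)$.

The limiting characteristic roots of this recurrence are 1 and $m$. By the theorems of Perron and Pincherle [14], it has a minimal solution with $c_{j+1}/c_j\to m$, and all independent solutions have ratio tending to 1. The minimal solution obeys $t_jc_j=2m[(j-1)(2j-5)-2r]c_{j-1}$, where $t_j$ is the continued fraction

$$t_j=a_j-\frac{p_j}{t_{j+1}},\qquad p_j=4m(j+1)(2j-1)[j(2j-3)-2r].$$

The series is analytic at $s=1$ exactly when its tail is minimal or zero. Combining this with Eq. (16) for $j=0,1$ gives the eigenvalue condition

$$F(\Lambda)\equiv\Lambda-4-\frac{8rm}{\Lambda}+\cfrac{8m(1+2r)}{\Lambda+8m-\cfrac{72m(1-r)}{\Lambda+12+24m-\cdots}}=0.\tag{17}$$

At $r=1$ we have $p_2=0$. The bound $t_3>0$ proved below then forces $c_3=0$, so Eq. (17) remains valid. It also holds for $\gamma<0$ whenever no $p_j$ vanishes.

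**Result 2.** *Let $0\le\gamma<1$.*

*(a) $\Lambda_c$ is the largest root of Eq. (17), and $3<\Lambda_c<4$. The largest roots of the successive truncations decrease to $\Lambda_c$.*

*(b) $\omega_s<\omega_E$, so Eq. (14) is the entire phase boundary.*

*(c) $\omega_s$ increases strictly with $m$. At fixed $\omega$ and $\gamma$, the energetically stable velocities therefore form an interval $0<V_R\le V_c$, unless there are none.*

To prove these statements, let $\Lambda\ge3$ and $D_j=(2j-1)(2j-3)$. Truncate the fraction at any level $j_0\ge2$ by setting $t_{j_0}=a_{j_0}$. For $j\ge2$ we have $p_j\ge0$ and $a_j\ge D_j+4mj(j-1)$. We claim that

$$t_j\ge4mj(j-1)+\frac{2r(2j-1)}{j},\qquad t_j\ge D_j.\tag{18}$$

Both bounds hold at $j_0$. If they hold at $j+1$, they imply, respectively,

$$\frac{p_j}{t_{j+1}}\le D_j-\frac{2r(2j-1)}j,\qquad \frac{p_j}{t_{j+1}}\le\frac{mjD_j}{j-1}\le4mj(j-1).\tag{19}$$

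These give Eq. (18) at $j$, completing the induction.

*(a)* The truncated $t_2$ decreases with $j_0$. It is concave in $\Lambda$, because $-1/t$ is concave and increasing for $t>0$. Its limit is therefore continuous for $\Lambda>3$.

The bound $t_2\ge8m+3r$ gives a continuous upper bound for $F$, whose value at $\Lambda=3$ is

$$-\frac{r(8m-3)^2+24r^2m}{3(8m+3r)}<0.$$

For $\Lambda\ge4$, the bound $t_2\le\Lambda+8m$ gives

$$F\ge\Lambda-4+\frac{8m[(1+r)\Lambda-8rm]}{\Lambda(\Lambda+8m)}>0.$$

Hence the largest root lies in $(3,4)$. The truncations of $F$ obey the same bounds and increase to $F$, locally uniformly by Dini's theorem. Their largest roots therefore decrease to $\Lambda_c$.

*(b)* Truncation at $j_0=2$ gives the cubic equation

$$\Lambda^3+(8m-4)\Lambda^2-8m(3-r)\Lambda-64rm^2=0,\tag{20}$$

which is exact at $r=1$. For $r=1$, the point $\Delta=m$ has $\Lambda=4(1-m)$, where the cubic equals $64m[(1-m)^2-1]<0$. Thus $\Lambda<\Lambda_c$ and $e_-(0)<0$ at that point. Lowering $r$ at fixed $m$ and $\Delta$ lowers $W$. It follows that $e_-(0)<0$ at $\omega=\omega_E$ for all $0<r\le1$.

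*(c)* Let $\delta=\Lambda\partial_\Lambda+m\partial_m$ and $z_j=\delta t_j/t_j$. Differentiating the truncated fraction gives

$$z_j=1+\frac{3-D_j+(p_j/t_{j+1})z_{j+1}}{t_j},\qquad z_{j_0}\le1.$$

Suppose that $z_{j+1}\le z$ with $z\ge1$. Equations (18) and (19) then give $z_j\le z+3/D_j$. Hence

$$z_3\le1+\sum_{j\ge3}\frac3{D_j}=\frac32,\qquad z_2-1\le\frac32(1-r),$$

where the second bound uses $p_2/t_3\le3(1-r)$ and $t_2\ge3$. Since $t_2\ge8m$, we obtain

$$\delta F=\Lambda-\frac{8m(1+2r)}{t_2}(z_2-1)\ge3-\frac32(1-r)(1+2r)>1.$$

This bound is uniform in $j_0$. Thus $F$ increases strictly along each ray $\Lambda\propto m$ in the region $\Lambda\ge3$, and $\Lambda_c/m$ decreases strictly with $m$. Equations (14) and (4) now give (c).

The boundary of the stability-phase diagram is therefore the parametric curve

$$\frac{\hbar\Omega_c}{2gn_0}=\frac{(1-\gamma)m}{\Lambda_c+2r(1+m)},\qquad \frac{M\xi V_c}{\hbar}=\frac\pi K\sqrt{\frac{2(1-\gamma)}{\Lambda_c+2r(1+m)}},\tag{21}$$

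with $0<m<1$. Each truncation of Eq. (17), beginning with Eq. (20), provides a sufficient condition for stability. Expanding Eq. (17) gives

$$\Lambda_c=4-2(1+r)m+\tfrac14(3+15r+14r^2)m^2+O(m^3).\tag{22}$$

We can now assess the two estimates of Ref. [4]. In our variables, their criterion at the density depressions is $\Lambda=3$. By Result 2(a), it overestimates the stable region for every $m$ and every $0\le\gamma<1$. Their criterion for the high-density regions is $\Lambda=4-4rm$. By Eq. (22), it is correct at $m=0$, but its slope is correct only for $\gamma=0$.

### C. Dynamical stability

Set $u=u_+$ and $v=-Ju_-$. At fixed $q$, Eq. (6) becomes

$$\partial_tu=Bv,\qquad \partial_tv=-Au,$$

with $A=L_+(q)$ and $B=J^TL_-(q)J$. Consider a solution proportional to $e^{\lambda t}$ with $\lambda\ne0$. We need three facts. The second is the index-mismatch mechanism of Jones and Grillakis [15].

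*First, if $A,B\ge0$, then $\lambda$ is imaginary.* We have

$$\langle u,Au\rangle\langle v,Bv\rangle=-\lambda^2|\langle u,v\rangle|^2.$$

If $\langle u,v\rangle$ vanished, both quadratic forms would vanish. Then $Au=Bv=0$, contradicting $\lambda\ne0$. Hence $\lambda^2\le0$.

*Second, if $A$ and $B$ are invertible and have different indices, a mode with $\lambda>0$ exists.* Suppose that $\operatorname{ind}B>\operatorname{ind}A=j$. The $(j+1)$th eigenvalue of $A+\lambda^2B^{-1}$ is positive at $\lambda=0$. It is negative for large $\lambda$, as testing on the negative eigenspace of $B$ shows. It therefore vanishes at some $\lambda>0$. A null vector $u$, together with $v=\lambda B^{-1}u$, is a growing mode. The opposite inequality is treated by exchanging $A$ and $B$.

*Third, if $A>0$ and $\operatorname{ind}B>0$, a growing mode exists even if $B$ is not invertible.* It suffices to show that $B+\lambda^2A^{-1}>0$ for large $\lambda$. Otherwise there would be unit vectors, bounded in $H^1$, with $\langle v,A^{-1}v\rangle\to0$. Compactness makes this impossible.

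To compare the indices, define

$$\Theta_\pm=\int_0^\pi\operatorname{ind}T_\pm(q)\,dq.$$

This number vanishes exactly when $L_\pm\ge0$. When zero lies in a band, it is the Floquet phase per period of the solutions of $T_\pm f=0$. Each $T_\pm(q)$ is singular for at most one $q\in(0,\pi)$ [11]. The second fact therefore gives dynamical instability whenever $\Theta_+\ne\Theta_-$.

In the variable $\int dy/\bar n$, the form of Eq. (8) has constant coefficients. For $\Delta>m$ this gives

$$\Theta_+=2b\sqrt{1-\frac m\Delta}\int_0^{2K}\frac{dy}{\bar n}<2\pi,\tag{23}$$

since the integral is less than $\pi/(b\sqrt{1-m})$.

For $\gamma\ge1$, we have $\Theta_-\ge2\pi$. Indeed, the zero mode $\varphi/n$ at $\beta=0$ has two nodes per period, so the first two bands are nonpositive there, and decreasing $\beta$ only lowers them. Thus $\Theta_+=\Theta_->0$ is possible only for $\gamma<1$ and $\omega>\max(\omega_s,\omega_E)$.

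This coincidence is exceptional. At fixed $m$ and $\Delta$, the number $\Theta_+$ is independent of $\gamma$. The number $\Theta_-$ is monotone in $\gamma$, and strictly so wherever it is not a multiple of $\pi$. Unless $\Theta_+=\pi$, equality therefore holds for at most one $\gamma$. By analyticity of Eq. (23), $\Theta_+=\pi$ occurs only at isolated values of $\Delta$ for each $m$.

**Result 3.** *The array is dynamically stable throughout the region of Result 1. Outside it, the array has a mode with a real positive growth rate, except possibly on the measure-zero set $\Theta_+=\Theta_-$. That set lies in the region $\gamma<1$, $\omega>\max(\omega_s,\omega_E)$.*

In particular, for $0\le\gamma<1$ the array is dynamically unstable throughout $\omega_s<\omega\le\omega_E$. The curve (21) is thus also the exact onset of instability in real time.

## IV. MULTI-SOLITON STATES ON A RING

Consider $N$ solitons with the boundary condition $\psi_j(y+2KN)=(-1)^N\psi_j(y)$. For odd $N$, a Galilean boost converts this into a periodic condition. The allowed Bloch parameters are $q=2\pi j/N$.

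We call the array *orbitally stable* if every solution of Eq. (1) that starts sufficiently close to it in $H^1$ stays close for all time, up to a translation and a common phase.

**Result 4.** *Let $-1<\gamma<1$ and $\omega<\omega_E$. The ring is orbitally stable if $N=1$ or $e_-(2\pi/N)>0$. It is dynamically unstable if $N\ge2$ and $e_-(2\pi/N)<0$. For $N\ge3$, these two cases are $\Theta_-<2\pi/N$ and $\Theta_->2\pi/N$.*

Since $T_+>0$, we have $L_+(q)>0$ for $q\ne0$. Also $L_+(0)\ge0$, with kernel spanned by $U'$. The instability statement follows from the third fact in Sec. III C.

Under the stability hypothesis, $L_-(q)>0$ for every allowed $q\ne0$. The remaining operator $L_-(0)$ need not be nonnegative, and we control it by momentum conservation. The total momentum $P$ vanishes on the array. Its first variation is proportional to $\langle u_-,\mathbf g\rangle$, where

$$\mathbf g=JU'=(b\operatorname{sn}\operatorname{dn},\ \operatorname{cn}\operatorname{dn})^T.$$

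This vector belongs to the sector $q=0$.

Write $L_-(0)=\mathsf D+\beta UU^T$ with $\mathsf D=\operatorname{diag}(h+m,h)$. The two lowest antiperiodic eigenfunctions of $h$ are cn and sn. Hence $\mathsf D$ has exactly one negative eigenvalue. Its kernel is spanned by $(\operatorname{cn},0)^T$ and $(0,\operatorname{sn})^T$, both orthogonal to $\mathbf g$.

Let an overline denote the average over a period, and put $S=\overline s$. Let $\zeta$ be the Jacobi zeta function, so that $\zeta'=m(S-s)$. Differentiation gives

$$(h+m)(\operatorname{sn}\operatorname{dn}-\zeta\operatorname{cn})=2m(1-S)\operatorname{sn}\operatorname{dn},$$

$$h(\operatorname{cn}\operatorname{dn}+\zeta\operatorname{sn})=-2mS\operatorname{cn}\operatorname{dn}.$$

Integrating by parts and using $3m\overline{s^2}=2(1+m)S-1$, we find

$$\overline{\mathbf g\cdot\mathsf D^{-1}\mathbf g}=b^2\,\frac{1-m+m(1-S)^2}{4m(1-S)}-\frac{1-mS^2}{4mS}\le-\frac{(1-mS)^2-(1-m)}{4m^2S(1-S)}<0.\tag{24}$$

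The first inequality uses $b^2\le1$. For the second, note that $\overline{\operatorname{dn}^2}=1-mS$ and $\operatorname{dn}(y+K)=\sqrt{1-m}/\operatorname{dn}y$. The Cauchy-Schwarz inequality then gives $(1-mS)^2>1-m$.

The hyperplane $\mathbf g^\perp$ is the $\mathsf D$-orthogonal complement of the negative direction $\mathsf D^{-1}\mathbf g$. Thus $\mathsf D\ge0$ on $\mathbf g^\perp$, and its form vanishes there only on $\ker\mathsf D$. Adding $\beta UU^T$ with $\beta>0$ leaves only the null direction $JU$.

The second variation of $\mathcal E$ is therefore positive at fixed linearized momentum, modulo the two symmetry modes. It is coercive in $H^1$ on that subspace, since the operators are elliptic with compact resolvent. For sufficiently large $C$, completing the square in the one remaining direction makes the second variation of $\mathcal E+CP^2$ coercive transversally to the symmetry orbit.

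This functional is conserved, smooth on $H^1$, and invariant under both symmetries. It grows quadratically with the distance from the orbit, and so traps nearby solutions, as in the energy-momentum method of Ref. [16]. This proves Result 4.

Since $e_-(2\pi/N)>e_-(0)$ for $N\ge2$, every ring with $0\le\gamma<1$ is nonlinearly stable up to and including the curve (21), and for some distance beyond it.

## V. SUMMARY AND DISCUSSION

We have obtained the exact energetic stability region of the Rabi-coupled soliton array for all $\gamma>-1$. For repulsive miscible condensates, its boundary is given by Eqs. (17) and (21). This boundary replaces the two estimates of Ref. [4], defines a unique critical velocity, and marks the onset of dynamical instability. For nearly equal coupling constants, as in $^{87}$Rb, Eq. (15) gives it in closed form to leading order in $1-\gamma$.

The linear stability region is the same for planar arrays in two and three dimensions, because a transverse wave number adds the same positive constant to $L_+$ and $L_-$. On a ring, the finite-size effect is determined exactly by the Floquet phase $\Theta_-$.

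Our analysis concerns the branch (2), with equal intra-component couplings and no detuning. We have not decided dynamical stability on the measure-zero set in Result 3, where the array is in any case energetically unstable. Nonlinear stability has been proved on rings and remains open on the infinite line.
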